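\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\BS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\oc}{\mathring c}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{$n$-complexes with unique embeddings in the $(n+1)$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whitney proved that a 3-connected planar graph embeds into the 2-sphere in only one way. Georgakopoulos and Kim extended this to 2-complexes in the 3-sphere, and asked what happens for $n$-complexes in the $(n+1)$-sphere. We show that under the $n$-dimensional form of their hypotheses there are zero, one or infinitely many locally flat embeddings, and that all three cases occur for every $n\ge3$. An embedding exists if and only if there is a planar rotation system, which can be tested in polynomial time. For $n\neq3$, it is unique if and only if certain combinatorially defined homology spheres are simply connected. For $n=3$ this condition is sufficient, and we reduce its necessity to a question about 4-manifolds. For $n\ge5$, uniqueness is undecidable.
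\end{abstract}

\section{Introduction}

Two embeddings $\phi,\psi$ of a space into a sphere are \emph{equivalent} if $\psi=\alpha\circ\phi$ for some homeomorphism $\alpha$ of the sphere. Whitney \cite{Wh} proved that all embeddings of a finite 3-connected graph into $\BS^2$ are equivalent. One dimension higher, uniqueness and existence are governed by the following two theorems.

\begin{theorem}[{Georgakopoulos and Kim \cite[Theorem 1.3]{GK}}]\label{thGK}
If $X$ is a finite simply connected $2$-complex whose link graphs are 3-connected, then all locally flat embeddings of $X$ into $\BS^3$ are equivalent.
\end{theorem}

\begin{theorem}[Carmesin \cite{Car}]\label{thCar}
A finite simply connected simplicial $2$-complex embeds into $\BS^3$ exactly when it has a planar rotation system.
\end{theorem}

Georgakopoulos and Kim \cite[Problem 1.1]{GK} asked for conditions under which an $n$-complex has only one locally flat embedding into $\BS^{n+1}$. They proposed to assume that the complex is $(n-1)$-connected, and to impose a recursive condition which makes its links embed uniquely.

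We study the class obtained by iterating the hypothesis of Theorem~\ref{thGK}. It contains the 3-connected graphs, and it contains an $n$-complex if that complex is $(n-1)$-connected in the homotopical sense and all its vertex links are $(n-1)$-complexes in the class. In standard terminology, these are the (homotopy) \emph{Cohen--Macaulay} complexes whose 1-dimensional links are 3-connected. We refer to the latter property as being \emph{locally 3-connected}.

A rotation system orders the $n$-simplices cyclically around each $(n-1)$-simplex, and it is \emph{planar} if it is planar on every 1-dimensional link. Tracing faces, as one does for graphs, turns it into a family of closed $n$-dimensional complexes, its \emph{local hypersurfaces} (Section~\ref{secRot}). A complex in our class has at most one planar rotation system up to reversal. When it has one, its local hypersurfaces therefore depend on the complex alone.

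\begin{theorem}\label{thIntro}
Let $X$ be a locally 3-connected Cohen--Macaulay complex of dimension $n\ge2$. If $X$ has no planar rotation system, then it has no topological embedding into $\BS^{n+1}$. If it has one, then up to equivalence $X$ has either exactly one or infinitely many locally flat embeddings into $\BS^{n+1}$. There is exactly one if all local hypersurfaces of $X$ are simply connected, and for $n\ne3$ this condition is also necessary.
\end{theorem}

We will prove a more general statement, Theorem~\ref{thMain}, in which 3-connectedness plays no role. In particular, any Cohen--Macaulay $n$-complex embeds into $\BS^{n+1}$ if and only if it has a planar rotation system. This extends Theorem~\ref{thCar}, for complexes with connected links, to all dimensions.

Local hypersurfaces turn out to be homology spheres. For $n\le2$ they are thus spheres, which explains why no extra condition appears in Whitney's theorem or in Theorem~\ref{thGK}. From $n=3$ on, the assumptions proposed in \cite{GK} are no longer enough.

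\begin{corollary}\label{corEx}
For every $n\ge3$ there is an $(n-1)$-connected $n$-complex with infinitely many inequivalent locally flat embeddings into $\BS^{n+1}$, in which every link of dimension $d$, $1\le d<n$, has exactly one locally flat embedding into $\BS^{d+1}$ up to equivalence.
\end{corollary}

In high dimensions our criterion cannot be replaced by any effectively checkable one.

\begin{corollary}\label{corAlg}
Fix $n\ge2$, and let the input be a locally 3-connected Cohen--Macaulay $n$-complex. Whether it embeds into $\BS^{n+1}$ can be decided in polynomial time. If $n\ge5$, no algorithm decides whether its locally flat embeddings are all equivalent.
\end{corollary}

Local flatness is defined in Section~\ref{secFlat} by means of collars. The definition of \cite{GK} can also be extended recursively. The two notions agree for $n\le3$, and whenever the links satisfy the criterion of Theorem~\ref{thIntro} (Proposition~\ref{propCon}). Both corollaries hold with either notion.

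\medskip
For arbitrary $n$-complexes, piecewise linear (PL) embeddability into $\R^{n+1}$ is undecidable when $n\ge4$ \cite{MTW}. Bj\"orner and Goodarzi \cite{BG} found a necessary condition in the style of Mac Lane's planarity criterion. The phenomenon behind Corollary~\ref{corEx} is the knotting of contractible manifolds. Lickorish \cite{Lic} built contractible 4-manifolds which knot in $\BS^4$, and Livingston \cite{Liv} built some which knot in infinitely many ways. Those constructions start from a group and produce a manifold; see \cite{Ner} for a recent discussion. We have to knot a \emph{prescribed} contractible set, and our method for this needs ambient dimension at least 5. By Theorem~\ref{thMain}, a positive answer to the following question would remove the exception $n=3$ from Theorem~\ref{thIntro}. We do not settle it.

\begin{problem}
Does every homology 3-sphere $\Sigma\not\cong\BS^3$ bound a compact acyclic topological 4-manifold whose fundamental group is non-trivial and normally generated by the image of $\pi_1(\Sigma)$?
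\end{problem}

The proof goes as follows. We cut $\BS^{n+1}$ open along an arbitrary, possibly wild, copy of $X$, and use local Alexander duality to show that the pieces are bounded by the local hypersurfaces of a planar rotation system (Section~\ref{secBd}). This takes the place of the fattening in \cite{GK}. Conversely, coning off the local hypersurfaces of a planar rotation system gives a homology manifold, which can be resolved to a sphere. When they are simply connected, the cones are the only way to fill them in (Section~\ref{secFill}). When one of them is not, we use surgery to build a complementary region into which its fundamental group injects, and then tie knots in that region (Section~\ref{secKnot}). The results are deduced in Section~\ref{secProof}.

\section{Preliminaries}

\subsection{Complexes}

Complexes are finite and simplicial unless stated otherwise, and are identified with their polyhedra. Homology has integer coefficients. We write $cT$ and $\oc T$ for the closed and the open cone on a space $T$.

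In a pure $n$-complex $X$, the simplices of dimension $n$ and $n-1$ are the \emph{facets} and \emph{ridges}. The link of a simplex $\tau$ is $\lk\tau$, with $\lk\emptyset=X$. The links of the $(n-2)$-simplices are the \emph{link graphs}. We call $X$ \emph{Cohen--Macaulay} if $\lk\tau$ is homotopically $(\dim\lk\tau-1)$-connected for every $\tau$, including $\tau=\emptyset$. This property passes to links. By a standard induction it implies that $X$ is \emph{strongly connected}: any two facets are joined by a sequence of facets in which consecutive ones share a ridge. A 3-connected graph is understood to have at least four vertices.

A \emph{homology $d$-sphere} is a compact polyhedron which is a homology $d$-manifold and has the homology of $\BS^d$. For $d\le3$ it is a PL manifold.

\subsection{Chambers}

Let $\phi:X\to\BS^{n+1}$ be an embedding of an $n$-complex, and put $\Omega=\BS^{n+1}\sm\phi(X)$. The components of $\Omega$ are the \emph{chambers}. Define the distance between two points of one chamber as the infimum of the diameters of the connected subsets of $\Omega$ containing both, and put points of different chambers at a fixed large distance. Let $M$ be the completion of this metric space. The inclusion of $\Omega$ extends to a continuous map $q:M\to\BS^{n+1}$, and we set
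\[\partial M=M\sm\Omega=q^{-1}(\phi(X)).\]

The points of $M$ over $x\in\phi(X)$ are the \emph{sides} at $x$. A sequence in $\Omega$ tending to $x$ is Cauchy if and only if, for each open $U\ni x$, it eventually stays in one component of $U\cap\Omega$. Thus a side is a choice, compatible with inclusions, of a component $V_U$ of $U\cap\Omega$ for each such $U$. The closures in $M$ of the sets $V_U$ form a neighbourhood basis of that side. This description, which is the completion of Fox \cite{Fox}, shows that the construction is local and topologically invariant.

\subsection{Local flatness}\label{secFlat}

\begin{definition}
The embedding $\phi$ is \emph{locally flat} if $\partial M$ is locally collared in $M$. That is, $\partial M$ is covered by relatively open sets $W$ whose inclusions extend to open embeddings $W\times[0,1)\to M$ taking $W\times(0,1)$ into $\Omega$.
\end{definition}

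By Brown's collaring theorem for metric spaces \cite{Br2}, all of $\partial M$ then has a collar. If $X$ is a closed manifold, this is the usual notion of local flatness.

Here is the recursive alternative. Call every embedding of a complex of dimension $n\le1$ into $\BS^{n+1}$ \emph{conical}. For $n\ge2$, call $\phi$ conical if for each simplex $\tau\neq\emptyset$ and each $x\in\Int\tau$, the point $\phi(x)$ has an open neighbourhood $U$ with
\begin{equation}\label{eqCon}
(U,U\cap\phi(X))\cong\R^{\dim\tau}\times\bigl(\oc\,\BS^{n-\dim\tau},\ \oc\,\psi(\lk\tau)\bigr)
\end{equation}
for some conical embedding $\psi$ of $\lk\tau$. For $n=2$ these are the conditions (L1)--(L3) of \cite{GK}.

\subsection{Manifolds}

We will use the following classical results.
\begin{itemize}
\item[(T1)] A closed simply connected topological $m$-manifold with the homology of $\BS^m$ is homeomorphic to $\BS^m$ (Newman \cite{New}, Freedman \cite{Fr}, Perelman \cite{MT}).
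\item[(T2)] A compact simply connected $h$-cobordism of dimension at least 5 is topologically a product, extending a given product structure on its lateral boundary \cite{FQ,KS}. If it is smooth and of dimension at least 6, it is smoothly a product \cite{Sm}.
\item[(T3)] A polyhedral homology manifold of dimension $m\ge3$ is locally Euclidean at every point whose link is simply connected. For $m\ge5$ this is due to Edwards and Cannon \cite{Ed,Can}, and for $m\le4$ it follows from (T1).
\item[(T4)] Let $Z$ be a compact connected polyhedral homology manifold of dimension at least 5, and let $Z_0\ne\emptyset$ be an open subset which is a manifold. Then $Z_0$ is homeomorphic to an open subset of a closed manifold homotopy equivalent to $Z$. Indeed, as $Z$ has a manifold point, there is a cell-like map $r$ from a closed manifold onto $Z$ \cite{Qu}. Such a map is a homotopy equivalence, and $r^{-1}(Z_0)\cong Z_0$ by \cite{Si}.
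\item[(T5)] Every homology 3-sphere bounds a compact contractible topological manifold \cite{Fr}. For $d\ge4$, every homology $d$-sphere which is a PL manifold bounds a compact contractible PL manifold \cite{Ke}.
\end{itemize}

\section{Rotation systems and statement of the main result}\label{secRot}

Let $X$ be a Cohen--Macaulay complex of dimension $n\ge1$. A \emph{rotation system} $\sigma$ assigns to each oriented ridge $\rho$ a cyclic order $\sigma_\rho$ of the facets containing it, so that $\sigma_{-\rho}$ is the reverse of $\sigma_\rho$. For $n=1$ an oriented ridge is a vertex with a sign, and this is the usual notion.

If $\tau$ is an oriented simplex with $\dim\lk\tau\ge1$, then $\rho\mapsto\sigma_{\tau*\rho}$ is a rotation system of $\lk\tau$. We say that $\sigma$ is \emph{planar} if on each link graph it gives the rotation system of an embedding into $\BS^2$. Planarity passes to links.

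\subsection{Uniqueness of rotation systems}

The next lemma is proved by the propagation argument of \cite[Lemma 4.2]{GK}.

\begin{lemma}\label{lemRot}
A locally 3-connected Cohen--Macaulay $n$-complex has at most one planar rotation system up to reversal. For fixed $n$, one can decide in polynomial time whether it has one.
\end{lemma}
\begin{proof}
By Whitney's theorem, two planar rotation systems are equal or opposite on each link graph. Each ridge lies in at least three facets, so they cannot be both equal and opposite at a ridge. Hence the same alternative holds at any two ridges sharing an $(n-2)$-simplex, in particular at any two ridges of one facet. By strong connectedness it holds at all ridges.

For the algorithm, compute the two planar rotation systems of each link graph, if they exist. Fix one of the two resulting orders at one ridge, propagate it as above, and test the outcome for planarity.
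\end{proof}

\subsection{Local hypersurfaces}

The following construction extends Carmesin's local surfaces \cite{Car}. Take a separate copy of each oriented facet, so two copies of each facet. Suppose the oriented facet $f$ induces the orientation $\rho$ on one of its ridges. Let $f'$ be the successor of $f$ in $\sigma_\rho$, oriented so that it also induces $\rho$. Glue the copy of $f$ to the copy of $-f'$ along $\rho$. Since $\sigma_{-\rho}$ is the reverse of $\sigma_\rho$, this rule pairs off the $(n-1)$-faces of the copies.

Let $S$ be the resulting space and $p:S\to X$ the natural map. The components $S_1,\dots,S_c$ of $S$ are the \emph{local hypersurfaces} of $\sigma$. Put
\[\widehat X=X\cup_p\bigl(cS_1\sqcup\dots\sqcup cS_c\bigr),\qquad N=X\cup_p\bigl(S\times[0,1)\bigr).\]
Thus $N$ is $\widehat X$ with the \emph{apexes} of the cones removed. As $p$ is injective on each simplex, the barycentric subdivisions of $S$ and $\widehat X$ are simplicial complexes.

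Copies of a simplex $\tau\ne\emptyset$ are identified only by gluings along ridges that contain $\tau$. This gives the following description of links.
\begin{itemize}
\item[(L)] If $\dim\lk\tau\ge1$, then the simplices of $S$ over $\tau$ correspond to the local hypersurfaces of $\lk\tau$, which are their links. The link of $\tau$ in $\widehat X$ is $\widehat{\lk\tau}$.
\end{itemize}
The last sentence remains true for ridges and facets if we read $\widehat{\lk\tau}$ as $\BS^1$ and $\BS^0$, respectively.

\subsection{The main result}

Fix an orientation of $\BS^{n+1}$. In Lemma~\ref{lemCut} we will see that every embedding of $X$ \emph{induces} a planar rotation system.

\begin{theorem}\label{thMain}
Let $\sigma$ be a planar rotation system of a Cohen--Macaulay complex $X$ of dimension $n\ge2$. Let $e(\sigma)$ be the number of equivalence classes of locally flat embeddings $X\to\BS^{n+1}$ inducing $\sigma$.
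\begin{enumerate}
\item[(i)] If every local hypersurface is simply connected, as is always the case for $n=2$, then $e(\sigma)=1$.
\item[(ii)] If $n\ge4$ and some local hypersurface is not simply connected, then $e(\sigma)=\infty$.
\item[(iii)] Let $n=3$. If some local hypersurface bounds a compact acyclic topological 4-manifold $W$ such that $\pi_1(W)$ is non-trivial and normally generated by the image of $\pi_1(\partial W)$, then $e(\sigma)=\infty$. Otherwise $e(\sigma)=1$.
\end{enumerate}
\end{theorem}

\section{Boundaries of chambers}\label{secBd}

From now on $X$ is Cohen--Macaulay of dimension $n\ge2$, unless stated otherwise. When an embedding is given, we identify $X$ with its image.

\begin{lemma}\label{lemCut}
For every topological embedding $\phi:X\to\BS^{n+1}$, the space $M$ is compact. Moreover, $\phi$ determines a planar rotation system, and a homeomorphism $s:S\to\partial M$ with $q\circ s=p$. The completion of each chamber contains exactly one local hypersurface.
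\end{lemma}
\begin{proof}
For a simplex $\tau$, let $Z_\tau$ be the group of $n$-chains which are supported on facets containing $\tau$, and whose boundary vanishes on every ridge containing $\tau$. Thus $Z_\emptyset=H_n(X)$, and $Z_\tau=H_n(X,X\sm\{x\})$ for $x\in\Int\tau$.

\smallskip
\emph{Step 1: counting sides.} Let $x\in\Int\tau$, and let $R_x$ be the ring of germs at $x$ of locally constant functions $U\cap\Omega\to\Z$, where $U$ ranges over the open balls around $x$. In Borel--Moore homology we have $H_{n+1}(U)=\Z$, $H_n(U)=0$ and $H_{n+1}(U\cap\Omega)=H^0(U\cap\Omega)$. The long exact sequence of the closed subset $U\cap X$ of $U$ therefore gives, in the limit, an exact sequence
\begin{equation}\label{eqSeq}
0\to\Z\to R_x\xrightarrow{\ \partial\ }Z_\tau\to0 .
\end{equation}
Here $\Z$ consists of the constants, and $\partial$ is compatible with passing from $x$ to nearby points.

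In particular $R_x$ is finitely generated as a group. So each of its elements is a root of a monic integer polynomial, and is represented by a function with finitely many values. For small $U$, the common level sets of a finite set of generators partition $U\cap\Omega$ into open sets $V_1,\dots,V_r$, each with $x$ in its closure. Every germ is constant on each $V_i$.

Given an open $U'\ni x$, apply this to a function taking distinct values on the components of $U'\cap\Omega$. We find that near $x$ each $V_i$ lies in a single such component. Hence the $V_i$ correspond bijectively to the sides at $x$, their indicator functions form a basis of $R_x$, and
\begin{equation}\label{eqCount}
|q^{-1}(x)|=1+\rk Z_\tau .
\end{equation}

A sequence in $\Omega$ tending to $x$ has a subsequence in one $V_i$, and this subsequence is Cauchy. It follows that $M$ is compact. The closures $V_i^*$ of the $V_i$ in $q^{-1}(U)$ partition $q^{-1}(U)$ into open sets, each containing one side at $x$. By compactness, a sequence in $V_i^*$ whose image tends to $x$ converges to that side. For a side $e$, we write $\partial e$ for the image under $\partial$ of its indicator function.

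\smallskip
\emph{Step 2: facets.} Let $f$ be an oriented facet. By \eqref{eqSeq} there are two sides at each $x\in\Int f$, and $\partial$ sends them to $f$ and $-f$. Call them $s_f(x)$ and $s_{-f}(x)$. If $s_f(x)\in V_1^*$, then by compatibility $s_f(y)\in V_1^*$ for all $y\in f$ near $x$. So $s_f$ is continuous on $\Int f$.

Now let $x\in\partial f$, and let $D$ be a small convex neighbourhood of $x$ in $f$. The connected set $s_f(D\cap\Int f)$ lies in one of the sets $V_i^*$ belonging to $x$. Hence $s_f$ has a limit at $x$, and so it extends to a continuous map $s_f:f\to\partial M$ with $q\circ s_f=\mathrm{id}$. Reading off coefficients at interior points of facets, we get
\begin{equation}\label{eqBd}
\partial e=\sum_{f\ni x,\ s_f(x)=e}f
\end{equation}
for every $x\in X$ and every side $e$ at $x$. Consequently every side has the form $s_f(x)$: this is trivial if there is only one side at $x$, and otherwise $\partial e\ne0$ by \eqref{eqSeq}.

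\smallskip
\emph{Step 3: ridges.} Let $x$ be interior to an oriented ridge $\rho$, and let $f_1,\dots,f_k$ be the facets containing $\rho$, oriented so as to induce $\rho$. Then $Z_\rho=\{\sum a_if_i:\sum a_i=0\}$, so there are $k$ sides at $x$. Form a directed multigraph on these sides, with an edge from $s_{-f_i}(x)$ to $s_{f_i}(x)$ for each $i$. By \eqref{eqBd}, each vertex has equal in- and out-degree. The multigraph is connected, because only constants lie in the kernel of $\partial$. Having $k$ vertices and $k$ edges, it is a directed cycle.

We obtain a cyclic order $\sigma_\rho$, in which $f_j$ succeeds $f_i$ if $s_{f_i}(x)=s_{-f_j}(x)$. It does not depend on $x\in\Int\rho$. Indeed, distinct values among the $s_{\pm f_i}(x)$ stay distinct when $x$ moves slightly, and the number of values is always $k$. Reversing $\rho$ reverses the order. So $\sigma$ is a rotation system, and the maps $s_f$ combine to a continuous surjection $s:S\to\partial M$ with $q\circ s=p$.

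\smallskip
\emph{Step 4: injectivity and planarity.} Let $x\in\Int\tau$ and $p^{-1}(x)=\{y_1,\dots,y_t\}$. Let $z_j\in Z_\tau$ be the sum of the oriented facets whose copies contain $y_j$. Suppose that $\sum a_jz_j=0$, and put $a(f)=a_j$ if the copy of $f$ contains $y_j$. The relation says that $a(f)=a(-f)$. Since $a$ also agrees on copies glued along a ridge containing $\tau$, it is constant around each such ridge. As $\lk\tau$ is strongly connected, $a$ is constant.

Hence $t\le1+\rk Z_\tau$. By \eqref{eqCount} and surjectivity, equality holds and $s$ is bijective. It is therefore a homeomorphism. If $L=\lk\tau$ is a link graph, the equality says that its rotation system has $1+\rk H_1(L)=2-|V(L)|+|E(L)|$ faces. By Euler's formula, $\sigma$ is planar.

Finally, the same count applied to the components of $S$ gives $c\le1+\rk H_n(X)$. By Alexander duality the right-hand side is the number of chambers. The completion of each chamber meets $\partial M$, and so it contains exactly one component of $\partial M$.
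\end{proof}

Both the induced rotation system and local flatness depend only on an oriented neighbourhood of $X$ in $\BS^{n+1}$. Composing $\phi$ with a reflection exchanges $s_f$ and $s_{-f}$, and so reverses the rotation system.

We now identify $\partial M$ with $S$. Let $C_i$ be the chamber whose completion $M_i$ contains $S_i$. As $M$ is compact, $q$ is a quotient map, and so
\begin{equation}\label{eqGlue}
\BS^{n+1}=X\cup_p(M_1\sqcup\dots\sqcup M_c).
\end{equation}
If $\phi$ is locally flat, a collar of $S$ in $M$ identifies $N$ with an open neighbourhood of $X$ in $\BS^{n+1}$.

\begin{lemma}\label{lemCh}
Let $\phi$ be locally flat. Then each $C_i$ is acyclic, and $\pi_1(C_i)$ is normally generated by the image of $\pi_1(S_i)$. The open set $N\cup\bigcup_{j\ne i}C_j$ is contractible.
\end{lemma}
\begin{proof}
As $X$ is $(n-1)$-connected, Alexander duality gives $H_j(\Omega)=0$ for $j>0$. The set $N\simeq X$ is simply connected, and $N\cap C_j=S_j\times(0,1)$. By van Kampen's theorem, $\pi_1(\BS^{n+1})$ is the free product of the groups $\pi_1(C_j)/\langle\!\langle\pi_1(S_j)\rangle\!\rangle$, so all of these are trivial. The same computation shows that the last set in the statement is simply connected. It deformation retracts to $\BS^{n+1}\sm C_i$, which is acyclic by Alexander duality.
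\end{proof}

\section{Fillings}\label{secFill}

\subsection{Existence}

\begin{lemma}\label{lemHom}
Let $\sigma$ be a planar rotation system of a Cohen--Macaulay complex $X$ of dimension $n\ge1$. Then each $S_i$ is a homology $n$-sphere, and $\widehat X$ is a simply connected homology $(n+1)$-sphere. Moreover, $N$ is a topological manifold. If every $S_i$ is simply connected, then $\widehat X\cong\BS^{n+1}$.
\end{lemma}
\begin{proof}
For $n=1$ the $S_i$ are circles, and $\widehat X\cong\BS^2$ by planarity. Let $n\ge2$. By (L) and induction, $S$ is a closed homology $n$-manifold, and the mapping cylinder $N_0$ of $p$ is a compact homology $(n+1)$-manifold with boundary $S$. As $N_0\simeq X$ is simply connected, it is orientable. For $0<j<n$, Lefschetz duality gives
\[H_{j+1}(N_0,S)\cong H^{n-j}(X)=0 .\]
Also $H_j(N_0)=0$, and hence $H_j(S)=0$. So each $S_i$ is a homology sphere, and $\widehat X$ is a closed homology manifold.

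Attaching the cones to $X$ changes neither its simple connectedness nor its homology in degrees below $n$. Furthermore $H_n(\widehat X)\cong H^1(\widehat X)=0$. Thus $\widehat X$ is a simply connected homology sphere.

The link in $\widehat X$ of a vertex $v$ of $X$ is $\widehat{\lk v}$, which is simply connected by induction. The link of any other point of $N$ is the suspension of a connected polyhedron. The links of the apexes are the $S_i$. The remaining claims now follow from (T3) and (T1).
\end{proof}

\begin{lemma}\label{lemEx}
Every planar rotation system $\sigma$ of $X$ is induced by a locally flat embedding. If $n=3$ and $W$ is as in Theorem~\ref{thMain}(iii), the embedding can be chosen to have a chamber with fundamental group $\pi_1(W)$.
\end{lemma}
\begin{proof}
Suppose that $N$ is embedded as an open subset of $\BS^{n+1}$. Cutting $N$ along $X$ gives $S\times[0,1)$, because $S$ is locally connected. Hence $X\subset\BS^{n+1}$ is locally flat. The two copies of each facet in $S$ carry opposite orientations, so the product orientation of $S\times(0,1)$ extends across the facets, and hence over $N$. After composing with a reflection if necessary, $s_f$ is therefore the inclusion of the copy of $f$, for every $f$. The induced rotation system is then $\sigma$.

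It remains to embed $N$. For $n=2$ the $S_i$ are 2-spheres, and $\widehat X\cong\BS^3$. For $n\ge4$, apply (T4) to $N\subset\widehat X$, and then (T1). For $n=3$, glue to each boundary component of $N_0$ a contractible manifold provided by (T5), or glue $W$ to one component and contractible manifolds to the others. The result is a closed 4-manifold with the homology of $\widehat X$. It is simply connected by van Kampen's theorem, and so it is $\BS^4$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lemCone}
If $\phi$ is locally flat and $S_i$ is simply connected, then the identity of $S_i$ extends to a homeomorphism $M_i\to cS_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemCh}, $M_i\simeq C_i$ is contractible. Hence $M_i/S_i$ is homotopy equivalent to the suspension of the homology sphere $S_i$. The collar gives the point $S_i/S_i$ a neighbourhood $\oc S_i$, so $M_i/S_i$ is a manifold by (T3). It is a sphere by (T1), and therefore $C_i\cong\R^{n+1}$.

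The compact set $K=M_i\sm(S_i\times[0,\frac12))$ has a basis of neighbourhoods $M_i\sm(S_i\times[0,t])$, $t<\frac12$, each homeomorphic to $C_i$. So $K$ is cellular. By Brown's shrinking theorem \cite{Br1}, there is a homeomorphism $M_i\to M_i/K$ which is the identity near $S_i$. Finally, $M_i/K=cS_i$.
\end{proof}

\subsection{The two notions of local flatness}

\begin{proposition}\label{propCon}
Suppose that, for each $\tau\ne\emptyset$ with $\dim\lk\tau\ge2$, every planar rotation system of $\lk\tau$ has only simply connected local hypersurfaces. (This is automatic for $n\le3$.) Then an embedding $X\to\BS^{n+1}$ is conical if and only if it is locally flat.
\end{proposition}
\begin{proof}
The hypothesis passes to links, so we may use induction on $n$. Suppose that $\phi$ is conical, and consider a local model \eqref{eqCon}. Each completed chamber of $\psi$ is a cone $cT$ on its boundary $T$. For $\dim\lk\tau\le1$ this is classical, and otherwise it follows from the induction hypothesis and Lemma~\ref{lemCone}. Cutting $U$ along $X$ thus gives a disjoint union of spaces
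\[\R^{\dim\tau}\times\oc(cT)\cong\R^{\dim\tau}\times\oc T\times[0,1),\]
in which $\partial M$ corresponds to the last coordinate being $0$. So $\phi$ is locally flat.

Conversely, if $\phi$ is locally flat then $N$ is a neighbourhood of $X$. By (L), near $\Int\tau$ the pair $(N,X)$ is locally $\R^{\dim\tau}$ times the open cone on $(\widehat{\lk\tau},\lk\tau)$. By Lemma~\ref{lemHom}, $\widehat{\lk\tau}$ is a sphere. The inclusion of $\lk\tau$ into it is locally flat, and hence conical by induction.
\end{proof}

\section{Knotted chambers}\label{secKnot}

Throughout this section $m=n+1$. Our main task is to prove the following.

\begin{proposition}\label{propKnot}
Let $n\ge4$, and let $\phi:X\to\BS^m$ be a locally flat embedding with $\pi_1(S_1)\ne1$. Then some locally flat embedding inducing the same rotation system has a chamber that is not simply connected.
\end{proposition}

The proof is an instance of homology surgery \cite{CS}. The underlying principle, that over a perfect group this is no more obstructed than simply connected surgery, comes from the work of Hausmann and Vogel on reversing the plus construction \cite{Ha,HV}. We give a direct argument, since $S_1$ need not be a manifold and since we must control normal generation.

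\subsection{Two lemmas}

The first construction uses the mitosis of Baumslag, Dyer and Heller \cite{BDH}.

\begin{lemma}\label{lemA}
Let $\Sigma$ be a homology $n$-sphere with $n\ge2$ and $\pi=\pi_1(\Sigma)\ne1$. There is a map from $\Sigma$ to a finite CW complex $A$ such that $\widetilde H_j(A)=0$ for $j\le n$, and $\pi$ injects into $\pi_1(A)$ and normally generates it.
\end{lemma}
\begin{proof}
Choose a base point $*$, and let $i_1,i_2,i_3:\Sigma\to\Sigma\times\Sigma$ send $x$ to $(x,*)$, $(*,x)$ and $(x,x)$. Form $A_0$ by attaching two cylinders $\Sigma\times[0,1]$ to $\Sigma\times\Sigma$, the first along $i_1$ and $i_2$, and the second along $i_1$ and $i_3$. Let $s,t$ be the loops $*\times[0,1]$ in these cylinders. Then $\pi_1(A_0)$ is an HNN extension of $\pi\times\pi$ with stable letters $s,t$, so $i_1$ embeds $\pi$ into it.

The classes $i_{1*}[\Sigma]$ and $i_{2*}[\Sigma]$ form a basis of $H_n(\Sigma\times\Sigma)$, and their sum is $i_{3*}[\Sigma]$. The two cylinders therefore kill this group. The exact sequence of $(A_0,\Sigma\times\Sigma)$ shows that $H_j(A_0)=0$ for $2\le j\le n$, and that $H_1(A_0)$ is free on $s,t$.

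Every countable group embeds into a finitely generated simple group \cite{Sch}. Let $Q$ be such a group containing $\pi_1(A_0)$. Attach one loop $y_j$ to $A_0$ for each of the finitely many generators of $Q$. This gives a complex $A_1$ and an epimorphism $\theta:\pi_1(A_1)\to Q$ which is injective on $\pi$. Let $R$ be the normal closure of $\pi$ in $\pi_1(A_1)$. As $Q$ is simple, $\theta(R)=Q$. For each $z$ among $s$, $t$ and the $y_j$, choose $w_z\in R$ with $\theta(w_z)=\theta(z)$, and attach a 2-cell along $zw_z^{-1}$. Let $A$ be the result.

The group $\pi$ is perfect, so each $w_z$ is null-homologous. Hence the new cells kill a basis of $H_1(A_1)$ and create no homology. Since $\theta$ factors through $\pi_1(A)$, the group $\pi$ still injects. Its normal closure contains $\pi\times\pi$ and every $z$, and so it is all of $\pi_1(A)$.
\end{proof}

By a \emph{$k$-handlebody} we mean a boundary connected sum of $r\ge0$ copies of $\BS^k\times D^{k+1}$. Its boundary is $\#_r(\BS^k\times\BS^k)$, and two copies of it can be glued to form $\BS^{2k+1}$. The next lemma is standard.

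\begin{lemma}\label{lemH}
Let $k\ge2$, and let $V$ be a compact stably parallelisable smooth $(2k+1)$-manifold. Suppose that $V$ and $\partial V$ are simply connected, and that $\widetilde H_*(V)$ is free and concentrated in degree $k$. Then $V$ is homeomorphic to a $k$-handlebody, and diffeomorphic to one if $k\ge3$.
\end{lemma}
\begin{proof}
By the Hurewicz theorem and general position, a basis of $H_k(V)$ is represented by disjoint embedded spheres. Their normal bundles are stably trivial of rank $k+1$, and hence trivial. Join their tubular neighbourhoods along arcs to obtain a $k$-handlebody $H\subset\Int V$. Then $V\sm\Int H$ is a simply connected $h$-cobordism, and (T2) applies.
\end{proof}

\subsection{Construction of a knotted chamber}

\begin{proof}[Proof of Proposition~\ref{propKnot}]
Apply Lemma~\ref{lemA} to $\Sigma=S_1$, and put $G=\pi_1(A)$. This group is non-trivial, finitely presented and perfect. Let $F=\BS^m\sm C_1$. By Lemma~\ref{lemCh}, the sets $O_t=F\cup(\Sigma\times(0,t))$, $0<t\le1$, are contractible open neighbourhoods of $F$.

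It suffices to embed some $O_t$ into an $m$-sphere so that the complement of $F$ is connected and has fundamental group $G$. Indeed, $O_t$ is a neighbourhood of $X$, and the complement of $F$ will be a chamber of the new embedding.

We will consider closed smooth $m$-manifolds $Y$ which contain some $O_t$ as an open subset, and for which $P=Y\sm F$ is connected. By van Kampen's theorem and the Mayer--Vietoris sequence,
\begin{equation}\label{eqMV}
\pi_1(Y)=\pi_1(P)/\langle\!\langle\pi_1(\Sigma)\rangle\!\rangle,\qquad H_j(Y)\cong H_j(P)\quad(0<j<n).
\end{equation}
All modifications of $Y$ will take place in compact subsets of $P$, and so they leave some $O_t$ intact. Put $k=\lfloor m/2\rfloor$, so that $2\le k<n$.

\smallskip
\emph{Step 1: a first manifold.} Choose a compact connected smooth $m$-manifold $K\subset O_1$ with $F\subset\Int K$. It inherits a stable framing from $\BS^m$. Let $g$ be the composite $O_1\sm F\to\Sigma\to A$. Since $\widetilde H_j(A)=0$ for $j\le n$, the Atiyah--Hirzebruch spectral sequence shows that the map of framed bordism groups $\Omega^{\rm fr}_n(A)\to\Omega^{\rm fr}_n(\mathrm{pt})$ is an isomorphism. The framed manifold $\partial K$ bounds. Therefore it also bounds a compact framed manifold $K'$, without closed components, over which $g|_{\partial K}$ extends.

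Put $Y=K\cup_{\partial K}K'$. This manifold is stably framed, $P$ is connected, and we have a map $g:P\to A$ which is the given one near $F$.

\smallskip
\emph{Step 2: below the middle dimension.} The manifold $P$ deformation retracts to the compact absolute neighbourhood retract $Y\sm O_t$ for small $t$. So it has the homotopy type of a finite complex \cite{We}. Hence finitely many framed surgeries in $P$ make $g$ $k$-connected. (This is \cite[Theorem 1.2]{Wa}, whose proof needs compactness only to ensure that finitely many cells are involved.)

Now $\pi_1(P)=G$, and $Y$ is $(k-1)$-connected by \eqref{eqMV}. The maps
\[\pi_{k+1}(A,P)\to H_{k+1}(A,P)\to H_k(P)\]
are onto, by the relative Hurewicz theorem and because $H_k(A)=0$. Thus
\begin{equation}\label{eqSph}
\text{every class in $H_k(Y)$ is represented by a map $\BS^k\to P$.}
\end{equation}
We have no further use for $g$.

\smallskip
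\emph{Step 3: the case $m=2k+1$.} By \eqref{eqSph} and general position, $H_k(Y)$ is generated by disjoint embedded spheres in $P$. As in the proof of Lemma~\ref{lemH}, we thicken and join them to obtain a $k$-handlebody $H\subset P$. Then $H_j(Y,H)=0$ for $j\le k$.

Let $V=Y\sm\Int H$. It is $(k-1)$-connected by general position, and $H^j(V)\cong H_{m-j}(Y,H)=0$ for $j>k$. So its reduced homology is free and concentrated in degree $k$, and by Lemma~\ref{lemH} it is homeomorphic to a $k$-handlebody. Hence we can glue a $k$-handlebody $H'$ to $V$ so as to obtain $\BS^m$. The complement of $F$ in this sphere arises from $P$ by replacing $H$ with $H'$. As $H$, $H'$ and their common boundary are simply connected, its fundamental group is still $G$.

\smallskip
\emph{Step 4: the case $m=2k$.} Here $k\ge3$. Let $Y_0$ be $Y$ with an open ball removed. Applying Lemma~\ref{lemH} to $Y_0\times[0,1]$, we see that $Y\#(-Y)$ is diffeomorphic to $\#_r(\BS^k\times\BS^k)$ for some $r$. Forming this connected sum inside $P$ preserves $\pi_1(P)$ and \eqref{eqSph}. So we may assume that $Y=\#_r(\BS^k\times\BS^k)$.

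Let $e_1,\dots,e_r$ be the disjoint spheres $\BS^k\times\mathrm{pt}$ in the summands. By \eqref{eqSph} and the Hurewicz theorem, $e_i$ is homotopic in $Y$ to a map into $P$. Cover this homotopy by bundle monomorphisms $T\BS^k\to TY$, starting from the differential of $e_i$. The Smale--Hirsch theorem \cite{Hi} then gives an immersion $x_i:\BS^k\to P$ which is regularly homotopic to $e_i$ in $Y$. In particular, its normal bundle is trivial.

We use Wall's intersection and self-intersection numbers of based immersed $k$-spheres in $P$ with trivial normal bundles \cite[Chapter 5]{Wa},
\[\lambda(x,y)\in\Z G,\qquad\mu(x)\in\Z G/\{u-(-1)^k\bar u: u\in\Z G\}.\]
Linear combinations of spheres are formed by tubing together parallel copies, which keeps normal bundles trivial. We have
\begin{gather*}
\lambda(xu,yv)=\bar u\lambda(x,y)v,\qquad \lambda(y,x)=(-1)^k\overline{\lambda(x,y)},\\
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y).
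\end{gather*}
As $k\ge3$, a family of spheres with vanishing $\mu$ and pairwise vanishing $\lambda$ is regularly homotopic to a family of disjoint embeddings.

Let $I\subset\Z G$ be the augmentation ideal. Augmentation takes $\lambda$ and $\mu$ to the corresponding numbers in $Y$, which vanish on the $x_i$. Hence $c_{ij}:=\lambda(x_i,x_j)$ lies in $I$ for $i<j$, and $\mu(x_i)$ has a representative $c_{ii}\in I$. (For odd $k$, we may have to change a given representative by an even integer.) Put $c_{ij}=0$ for $i>j$.

Let $g_1,\dots,g_d$ generate $G$, and let $u_l=g_l-1$, so that $I=\sum_lu_l\Z G$. Since $G$ is perfect, $I=I^2=\sum_lu_lI$. We can therefore write
\[c_{ij}=\sum_lu_lc_{ij}^l,\qquad u_h=\sum_lu_lt_{lh},\qquad\text{with }c_{ij}^l,\,t_{lh}\in I .\]
Take the connected sum of $P$ with $rd$ further copies of $\BS^k\times\BS^k$, away from the $x_i$. Denote their factors by $a_{il},b_{il}$, where $1\le i\le r$ and $1\le l\le d$, based and oriented so that $\lambda(b_{il},a_{il})=1$. Define
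\[\alpha_j=\sum_{i,l}a_{il}c_{ij}^l,\quad \beta_j=\sum_lb_{jl}\bar u_l,\quad v_j=x_j+\beta_j-\alpha_j,\quad w_{ih}=a_{ih}-\sum_la_{il}t_{lh}.\]
Both $\lambda$ and $\mu$ vanish on combinations of the $a_{il}$, and likewise on combinations of the $b_{il}$. Moreover $\lambda(\beta_i,\alpha_j)=c_{ij}$. It follows that
\begin{align*}
\mu(v_j)&=\mu(x_j)-c_{jj}=0,\\
\lambda(v_i,v_j)&=\lambda(x_i,x_j)-c_{ij}-(-1)^k\bar c_{ji}=0\qquad(i<j),\\
\lambda(v_j,w_{ih})&=\delta_{ij}\Bigl(u_h-\sum_lu_lt_{lh}\Bigr)=0 .
\end{align*}
So the $v_j$ and $w_{ih}$ can be represented by disjoint embedded spheres in $P$ with trivial normal bundles.

All the coefficients $c_{ij}^l$, $\bar u_l$ and $t_{lh}$ lie in $I$. Hence $v_j$ is homologous to $e_j$, and $w_{ih}$ to $a_{ih}$. These classes form half of a hyperbolic basis of $H_k(Y)$, and so surgery on all our spheres turns $Y$ into a homotopy sphere \cite[Lemma 7.1]{KM}. This is $\BS^m$ by (T1). As $k\ge3$, the surgeries do not change $\pi_1(P)=G$.
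\end{proof}

\subsection{From one knotted chamber to infinitely many}

The operation in the next proof is the knot surgery of Livingston \cite{Liv}; see also \cite[Chapter 2]{Hil}.

\begin{lemma}\label{lemInf}
Let $n\ge3$. If a locally flat embedding inducing $\sigma$ has a chamber $C$ with $\pi_1(C)\ne1$, then $e(\sigma)=\infty$.
\end{lemma}
\begin{proof}
The group $G=\pi_1(C)$ is perfect by Lemma~\ref{lemCh}. It is finitely presented, because $C$ deformation retracts to a compact subset. Let $\gamma\subset C$ be a smooth simple closed curve representing an element of order $\ell\in\{2,3,\dots,\infty\}$, and let $\nu\subset C$ be a closed tubular neighbourhood of it. As $m\ge4$, we have $\pi_1(C\sm\Int\nu)=G$. Moreover $\gamma$ is unknotted in $\BS^m$, and so $\BS^m\sm\Int\nu\cong\BS^{m-2}\times D^2$.

Let $J_r\subset\BS^m$ be the sum of $r$ copies of the $(m-2)$-knot obtained by repeatedly spinning the trefoil. Its group is the amalgam of $r$ copies of the trefoil group $B_3$ along a meridian $y$. Re-embed $\BS^m\sm\Int\nu$, preserving orientation, as a tubular neighbourhood of $J_r$. This gives a new locally flat embedding of $X$ inducing $\sigma$. One of its chambers is $C$ with $\nu$ replaced by the exterior of $J_r$. The fundamental group $G_r$ of that chamber is obtained from the free product of $G$ and the knot group by identifying $\gamma$ with $y$.

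Let $B=B_3/\langle\!\langle y^\ell\rangle\!\rangle$, or $B=B_3$ if $\ell=\infty$. Abelianising shows that $y$ has order $\ell$ in $B$. Thus $G_r$ is the amalgam of $G$ and $r$ copies of $B$ along a cyclic group of order $\ell$. This subgroup is proper in $G$, as $G$ is perfect. It is proper in $B$, as $B$ maps onto the non-abelian triangle group $(2,3,\ell)$.

So $G_r$ is the fundamental group of a tree of groups with $r$ edges, in which every edge group is cyclic and is proper in both adjacent vertex groups. For a fixed finitely presented group, the number of edges in such a decomposition is bounded, by a theorem of Bestvina and Feighn \cite{BF}. Hence the $G_r$ fall into infinitely many isomorphism classes. Each embedding has only finitely many chambers, and the lemma follows.
\end{proof}

\section{Assembling the proofs of Theorems~\ref{thMain} and \ref{thIntro}}\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
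By Lemma~\ref{lemEx}, $e(\sigma)\ge1$ in all cases.

(i) By \eqref{eqGlue} and Lemma~\ref{lemCone}, every locally flat embedding inducing $\sigma$ extends to a homeomorphism $\widehat X\to\BS^{n+1}$. So any two are equivalent. For $n=2$ the local hypersurfaces are 2-spheres by Lemma~\ref{lemHom}.

(ii) Combine Proposition~\ref{propKnot} and Lemma~\ref{lemInf}.

(iii) If $W$ exists, combine Lemmas~\ref{lemEx} and \ref{lemInf}. Suppose it does not. Consider two locally flat embeddings inducing $\sigma$, with completed chambers $M_i$ and $M_i'$. These are compact topological 4-manifolds with boundary $S_i$, and by Lemma~\ref{lemCh} and our assumption they are contractible. By (T1), $M_i\cup(S_i\times[0,1])\cup M_i'$ is a 4-sphere. A 5-ball bounded by it is an $h$-cobordism from $M_i$ to $M_i'$. By (T2), the identity of $S_i$ extends to a homeomorphism $M_i\to M_i'$. By \eqref{eqGlue}, these homeomorphisms combine to an equivalence of the two embeddings.
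\end{proof}

\begin{proof}[Proof of Theorem~\ref{thIntro}]
The first assertion follows from Lemma~\ref{lemCut}. Let $\sigma$ be a planar rotation system. By Lemma~\ref{lemRot}, every embedding induces $\sigma$, possibly after composing with a reflection. So the number of equivalence classes of locally flat embeddings is $e(\sigma)$, and Theorem~\ref{thMain} applies.
\end{proof}

For example, the $n$-skeleton of the $(n+3)$-simplex has no embedding, because its link graphs are copies of $K_5$. The $n$-skeleton of the $(n+2)$-simplex has exactly one locally flat embedding. The examples for the two corollaries come from the next lemma.

\begin{lemma}\label{lemSk}
Let $\Delta$ be the barycentric subdivision of a triangulated compact contractible PL $(n+1)$-manifold, and let $X_\Delta$ be its $n$-skeleton. Then $X_\Delta$ is locally 3-connected and Cohen--Macaulay, and it has a planar rotation system. Its local hypersurfaces are $\partial\Delta$ and the boundaries of the $(n+1)$-simplices. The local hypersurfaces of its links of dimension $1,\dots,n-1$ are spheres.
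\end{lemma}
\begin{proof}
The link of $\tau$ in $X_\Delta$ is the codimension one skeleton of its link in $\Delta$. The latter is a PL sphere, a PL ball, or $\Delta$ itself, and so $X_\Delta$ is Cohen--Macaulay. Because of the subdivision, $\partial\Delta$ is an induced subcomplex of $\Delta$. Hence each link graph is the 1-skeleton of a triangulated 2-sphere, or of a triangulated disc whose boundary is an induced subcomplex. Such graphs are 3-connected.

Attach an outer collar to $\Delta$ and orient the resulting manifold. The cyclic orders in which the facets surround the ridges form a planar rotation system. Two consecutive facets either lie in a common $(n+1)$-simplex or face each other across the collar, which identifies the local hypersurfaces. They are PL manifolds, so the last claim follows from (L).
\end{proof}

In particular, Proposition~\ref{propCon} applies to $X_\Delta$ and to its links.

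\begin{proof}[Proof of Corollary~\ref{corEx}]
We use $X_\Delta$ for a suitable $\Delta$. Its links embed uniquely by Lemma~\ref{lemSk}, Theorem~\ref{thIntro} and Whitney's theorem.

For $n\ge4$, take a closed PL $n$-manifold which is a homology sphere and is not simply connected, for instance an iterated spin of the Poincar\'e sphere. Let $\Delta$ be a contractible PL manifold bounded by it, as in (T5), and apply Theorem~\ref{thMain}(ii).

For $n=3$, let $Z$ be Mazur's compact contractible PL 4-manifold, whose boundary $\Sigma$ is not simply connected \cite{Ma}. Let $\Delta$ be the boundary connected sum of $Z$ and $-Z$. Then $\partial\Delta=\Sigma\#(-\Sigma)$ also bounds $W=\Sigma_0\times[0,1]$, where $\Sigma_0$ is $\Sigma$ minus an open ball. The manifold $W$ is acyclic, and $\pi_1(\partial W)$ maps onto $\pi_1(W)=\pi_1(\Sigma)\ne1$. Apply Theorem~\ref{thMain}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corAlg}]
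The first claim follows from Theorem~\ref{thIntro} and Lemma~\ref{lemRot}.

Let $n\ge5$. By a theorem of Novikov (see \cite{VKF} and \cite[Appendix]{Na}), no algorithm decides whether a closed PL $n$-manifold $\Sigma$ with the homology of $\BS^n$ is simply connected. Given $\Sigma$, a compact contractible PL manifold $\Delta$ with $\partial\Delta\cong\Sigma$ exists by (T5). We can find one by exhaustive search. Indeed, homology is computable, simple connectedness is certified by null-homotopies of generators, and the required PL homeomorphisms (for the vertex links and for the boundary) are certified by common subdivisions.

By Lemma~\ref{lemSk} and Theorem~\ref{thIntro}, the locally flat embeddings of $X_\Delta$ are all equivalent if and only if $\Sigma$ is simply connected.
\end{proof}

\end{document}
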